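\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Unique continuation for the intermediate long wave equation]{On unique continuation at two times for solutions of the intermediate long wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Intermediate long wave equation, Weighted spaces, Unique continuation principles, Lax pair}

\begin{document}

\begin{abstract}
Two solutions of the Korteweg-de Vries equation coincide if their difference decays fast enough at two times. We prove the corresponding principle for the intermediate long wave equation with depth $\delta$, and we find the exact threshold. If the difference of two $H^3$ solutions lies in $L^2(e^{2\lambda x}dx)$ at two times for some $\lambda>\pi/\delta$, then the solutions are equal. This fails for every $0<\lambda\le\pi/\delta$. No smallness or weighted decay is required of the solutions themselves. We also determine the size of the tail that the flow creates from a rapidly decaying difference.
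\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real solutions of the initial value problem (IVP) for the intermediate long wave (ILW) equation
\begin{equation}\label{ILW}
\left\{\begin{aligned}
&\partial_tu-\partial_xM_\delta u+2u\partial_xu=0,\qquad (x,t)\in\R^2,\quad \delta>0,\\
&u(x,0)=u_0(x),
\end{aligned}\right.
\end{equation}
where $M_\delta$ is the Fourier multiplier with symbol $\xi\coth(\delta\xi)-1/\delta$. The equation describes long internal waves in a stratified fluid of finite depth \cite{Joseph,KKD}. It tends to the Benjamin-Ono equation (BO) as $\delta\to\infty$ and, after rescaling, to the Korteweg-de Vries equation (KdV) as $\delta\to0$. We refer to \cite{Saut} for a survey.

The ILW equation is completely integrable \cite{SAK,KAS}. Its first conserved quantities are
\[
\int u\,dx,\qquad \int u^2\,dx,\qquad \int\Big(\frac12uM_\delta u-\frac13u^3\Big)dx .
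\]
Its solitary waves \cite{Joseph} are $Q_\kappa(x-ct)$, with
\begin{equation}\label{soliton}
Q_\kappa(x)=\frac{\kappa\sin(\kappa\delta)}{\cosh(\kappa x)+\cos(\kappa\delta)},\qquad c=\frac1\delta-\kappa\cot(\kappa\delta),\qquad 0<\kappa<\frac\pi\delta .
\end{equation}
The IVP \eqref{ILW} is globally well-posed in $H^3(\R)$ by \cite{ABFS}, and even in $L^2(\R)$ by \cite{IS}.

We ask whether a solution is determined by its behavior at spatial infinity at finitely many times. For KdV the answer is known. Zhang \cite{Zhang} used inverse scattering to show that a nonzero solution cannot vanish on a half-line at two times. Escauriaza, Kenig, Ponce and Vega \cite{EKPV} proved that two solutions coincide if their difference decays like $\exp(-ax_+^{3/2})$ at two times, with $a$ large.

For nonlocal dispersion the theory is less complete. Iorio \cite{Iorio} and Fonseca and Ponce \cite{FP} showed that a solution of BO which lies in $L^2(|x|^7dx)$ at three times is zero. Related results were obtained for the dispersion generalized BO equation in \cite{FLP2,FRR,FLMPRR}, and for the fractional KdV equation by Ria\~no \cite{Riano}. These principles compare one solution with zero, and in the same spaces they can fail for pairs of solutions \cite{FLP1,Cunha}.

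For ILW, Kenig, Ponce and Vega \cite{KPV} proved that two solutions which agree on an open set of space-time are equal. To our knowledge, it has been open whether any decay at two times forces two ILW solutions to coincide, even when one of them is zero. The survey \cite{LP} discusses both kinds of principle for nonlocal models. We settle this problem and identify the critical rate.

We begin with the rates that the flow preserves. Write $b_-=\max\{-b,0\}$.

\begin{theorem}\label{Tpers}
Let $u,v\in C([0,T];H^3(\R))$ be real solutions of the ILW equation, and let $w=u-v$. If $0<\lambda<\pi/\delta$ and $e^{\lambda x}w(0)\in L^2(\R)$, then
\[
\|e^{\lambda x}w(t)\|_{L^2}\le \exp\big(t(\lambda^2\cot\delta\lambda)_-+Ct\big)\,\|e^{\lambda x}w(0)\|_{L^2},\qquad 0\le t\le T,
\]
with $C$ independent of $\lambda$.
\end{theorem}

This is an energy estimate in the spirit of Kato \cite{Kato}. Our main result is that the range of $\lambda$ cannot be enlarged for any pair of distinct solutions.

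\begin{theorem}\label{Ttwo}
Let $u,v\in C([0,T];H^3(\R))$ be real solutions of the ILW equation. Suppose that there are $0\le t_1<t_2\le T$ and $\lambda_0>\pi/\delta$ such that
\[
e^{\lambda_0x}(u-v)(t_1)\in L^2(\R)\quad\text{and}\quad e^{\pi x/\delta}(u-v)(t_2)\in L^2(\R).
\]
Then $u\equiv v$.
\end{theorem}

Theorem \ref{Ttwo} follows from a quantitative statement: the growth allowed by Theorem \ref{Tpers} always occurs.

\begin{theorem}\label{Ttail}
Let $u,v,w$ be as in Theorem \ref{Tpers}. Suppose that $w(0)\ne0$ and that $e^{\lambda_0x}w(0)\in L^2(\R)$ for some $\lambda_0>\pi/\delta$. Then, for every $t\in(0,T]$,
\begin{equation}\label{law}
\lim_{\lambda\uparrow\pi/\delta}\Big(\frac\pi\delta-\lambda\Big)\log\|e^{\lambda x}w(t)\|_{L^2}=\frac{\pi^2t}{\delta^3}.
\end{equation}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] Only decay as $x\to+\infty$ is assumed. The symmetry $(x,t)\mapsto(-x,-t)$ gives the analogous statements at $-\infty$. In particular, two solutions that agree on a common half-line at two times are equal.
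\item[(b)] By Kohlbecker's Tauberian theorem \cite[Theorem 4.12.1]{BGT}, \eqref{law} can be restated as
\[
\log\|e^{\pi x/\delta}w(t)\|_{L^2(0,X)}\sim 2\pi\,(tX/\delta^3)^{1/2},\qquad X\to\infty .
\]
To this order, the tail does not depend on the two solutions.
\item[(c)] The proofs of Theorems \ref{Ttwo} and \ref{Ttail} use integrability, so they do not cover other power nonlinearities. They are not uniform as $\delta\to\infty$, and we claim nothing for BO. We have not tried to lower the regularity $H^3$.
\end{itemize}
\end{remark}

Theorem \ref{Tpers}, or the solitary waves \eqref{soliton}, show that no rate below $\pi/\delta$ gives unique continuation. The critical rate does not give it either.

\begin{theorem}\label{Tsharp}
For every $T>0$ there is a nonzero real solution $u\in C([0,T];H^3(\R))$ of the ILW equation such that $u(T)$ is a Gaussian and
\[
\sup_{0\le t\le T}\|e^{\pi x/\delta}u(t)\|_{L^2}<\infty .
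\]
\end{theorem}

Thus Theorem \ref{Ttwo} is false for $\lambda_0=\pi/\delta$, and its hypotheses at $t_1$ and $t_2$ cannot be exchanged.

Our starting point is the mechanism of \cite{Riano}, which goes back to \cite{Iorio,FP,FLP2}. Decay in space is regularity in frequency, and a singularity of the dispersive symbol destroys this regularity. One isolates the singular term and uses a conservation law to evaluate the contribution of the nonlinearity. For the fractional KdV equation the singularity is at $\xi=0$. For ILW the symbol is smooth on the real line, but it has a pole at $\xi=i\pi/\delta$, which exponential weights detect.

For the difference of two solutions without decay, the Duhamel term does not continue analytically past that pole. We therefore replace $\widehat w(i\lambda)$ by a nonlinear transform of $w$ that is exactly conserved. It is built from the Lax pair and the B\"acklund transformation of \cite{SAK,KAS}. Using the evolution of scattering data to prove unique continuation is an idea of \cite{Zhang}.

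It then remains to show that this transform determines $w$, which is a uniqueness theorem of Borg-Marchenko type. As in \cite{Benn}, we continue a combination of resolvents across the spectrum. We use the self-adjoint form of the Lax operator (see \cite{HKV}) and its commutation relation with $e^{\pi x/\delta}$. Commutation relations with $x$ play a related role in G\'erard's formula for BO \cite{Gerard}. No inverse scattering theory is needed.

Section \ref{Sprel} contains notation and preliminary lemmas. Theorem \ref{Tpers} is proved in Section \ref{Spers}. Theorems \ref{Ttwo} and \ref{Ttail} are proved in Section \ref{Smain}, up to the uniqueness statement of Section \ref{Sinj}. Theorem \ref{Tsharp} is proved in Section \ref{Ssharp}.

\section{Preliminaries}\label{Sprel}

\subsection{Notation}

We set $D=-i\partial_x$, $\widehat f(\xi)=\int e^{-ix\xi}f\,dx$, $\langle\xi\rangle=(1+\xi^2)^{1/2}$ and $\langle f,g\rangle=\int f\bar g\,dx$. The norm of $L^2(\R)$ is $\|\cdot\|$. A prime on a function denotes the derivative in the space variable. We write $\mathcal G$ for the span of the Gaussians $e^{-x^2+bx}$, $b\in\C$.

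Replacing $u$ by $\delta u(\delta x+\delta t,\delta^2t)$ reduces all four theorems to the equation
\begin{equation}\label{eq}
\partial_tu=i\omega(D)u-\partial_x(u^2),\qquad \omega(\xi)=\xi^2\coth\xi,
\end{equation}
with $\delta=1$ in the statements. We work with \eqref{eq} from now on.

Suppose that a symbol $n$ is holomorphic with polynomial growth on the strip $0\le\im\xi\le\lambda$, and that $f,e^{\lambda x}f\in L^2$. By the Paley-Wiener theorem,
\begin{equation}\label{conj}
e^{\lambda x}n(D)f=n(D+i\lambda)(e^{\lambda x}f).
\end{equation}

\subsection{The symbol on horizontal lines}

\begin{lemma}\label{Lsymbol}
There is $C>0$ such that, for all $\xi\in\R$ and $0<\lambda<\pi$,
\[
-(\lambda^2\cot\lambda)_-\le\im\omega(\xi+i\lambda)\le C\langle\xi\rangle .
\]
\end{lemma}

\begin{proof}
We have
\[
\im\omega(\xi+i\lambda)=\frac{2\lambda\xi\sinh2\xi+(\lambda^2-\xi^2)\sin2\lambda}{\cosh2\xi-\cos2\lambda}.
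\]
The denominator is at least $\max\{2\sinh^2\xi,2\sin^2\lambda\}$. If $\lambda\le\pi/2$, the numerator is nonnegative, because $\xi^2\sin2\lambda\le2\lambda\xi\sinh2\xi$. If $\lambda>\pi/2$, it is at least $\lambda^2\sin2\lambda$. This gives the lower bound.

For the upper bound, the first term contributes at most $2\lambda\xi\coth\xi$. The second contributes at most $\lambda^2\cot\lambda$ if $\lambda\le\pi/2$, and at most $\xi^2/(2\sinh^2\xi)$ otherwise.
\end{proof}

\subsection{Holomorphic functions in a strip and in a sector}

Let $\Sigma=\{0<\im z<2\}$. The boundary values of a function $F$ on $\Sigma$ are denoted by
\[
F^+(x)=F(x),\qquad F^-(x)=F(x+2i).
\]
For $0\le\eta\le2$, define
\[
a_\eta(\xi)=\frac{\xi e^{-\eta\xi}}{1-e^{-2\xi}},\qquad A_\eta=a_\eta(D),\qquad (\A f)(x+i\eta)=A_\eta f(x).
\]
The symbols $a_\eta$ are positive on $\R$ and holomorphic for $|\im\xi|<\pi$. On closed substrips they are $O(\langle\re\xi\rangle)$, uniformly in $\eta$. If $f\in H^s$, then $\A f$ is holomorphic in $\Sigma$, and $\eta\mapsto A_\eta f$ is continuous from $[0,2]$ to $H^{s-1}$. Moreover,
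\begin{equation}\label{Aid}
A_0-A_2=D,\qquad A_0+A_2=D\coth D,\qquad \overline{A_{2-\eta}f}=A_\eta\bar f .
\end{equation}

Let $\mathcal X=\{f: f/\cosh(3\pi x/4)\in L^2\}$. Its dual for the pairing $\int fG\,dx$ is $\mathcal X'=\{G:\cosh(3\pi x/4)G\in L^2\}$. Let $\mathcal H$ be the space of holomorphic functions $F$ in $\Sigma$ for which $\eta\mapsto F(\cdot+i\eta)$ extends continuously from $[0,2]$ to $\mathcal X$.

\begin{lemma}\label{Lliou}
There is $R_0>0$ with the following property. Let $p\in L^\infty(\R)$, $|\arg\zeta|\le3\pi/4$ and $|\zeta|\ge R_0(1+\|p\|_{L^\infty})$. If $F\in\mathcal H$ satisfies
\[
DF^++(\zeta+p)(F^+-F^-)=0
\]
in the sense of distributions, then $F$ is constant.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the class of functions $G$ such that $\widehat G$ is holomorphic near the strip $|\im\xi|\le7\pi/8$ and has Gaussian decay there. Such $G$ are entire, and they are $O(e^{-7\pi|x|/8})$ on every horizontal strip. The class $\mathcal T$ is dense in $\mathcal X'$.

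On $|\im\xi|\le7\pi/8$, the values of $a_0$ stay at bounded distance from $[0,\infty)$. Hence $|a_0(-\xi)+\zeta|\ge|\zeta|/2$ there if $R_0$ is large. It follows that $a_0(-D)+\zeta$ is a bijection of $\mathcal T$. By Plancherel's identity on the lines $\im\xi=\pm3\pi/4$, its inverse is $O(|\zeta|^{-1})$ in the norm of $\mathcal X'$.

Put $g=F^+-F^-\in\mathcal X$. For $G\in\mathcal T$, the function $G_1=a_0(-D)G$ satisfies $G_1(x)-G_1(x-2i)=-DG(x)$. By Cauchy's theorem,
\[
\int gG_1\,dx=-\int F^+DG\,dx=-\int(\zeta+p)gG\,dx .
\]
Thus $\int g\,(a_0(-D)+\zeta)G\,dx=-\int pgG\,dx$, and so
\[
\|g\|_{\mathcal X}\lesssim|\zeta|^{-1}\|p\|_{L^\infty}\|g\|_{\mathcal X}.
\]
For $R_0$ large this gives $g=0$, and then $DF^+=0$.
\end{proof}

For $\e_0>0$, let $\Lambda=\{\e\in\C:0<|\e|<\e_0,\ |\arg\e|<2\pi/3\}$.

\begin{lemma}\label{Lsector}
Let $B$ be bounded and holomorphic in $\Lambda$. Suppose that there are $c,\kappa>0$ and $\e_n\downarrow0$ such that $|B|\le e^{-c/\e_n}$ on $[\e_n,(1+\kappa)\e_n]$. Then $B\equiv0$.
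\end{lemma}

\begin{proof}
We may assume $|B|\le1$. Set $G(\sigma)=B((\sigma+\e_0^{-3/4})^{-4/3})$ for $\re\sigma>0$. There are $c_1,\kappa_1>0$ and $\sigma_n\to\infty$ such that $\log|G|\le-c_1\sigma_n^{4/3}$ on $[\sigma_n,(1+\kappa_1)\sigma_n]$.

Let $k$ be the harmonic measure of the segment $[1,1+\kappa_1]$ in the right half-plane slit along that segment. By Hopf's lemma, $k(\sigma)\ge c_2\sigma$ for small $\sigma>0$. For fixed $\sigma>0$, the two-constants theorem gives
\[
\log|G(\sigma)|\le-c_1\sigma_n^{4/3}k(\sigma/\sigma_n)\le-c_1c_2\,\sigma\,\sigma_n^{1/3}\longrightarrow-\infty .
\]
Hence $G\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{Tpers}}\label{Spers}

With $q=u+v$, the difference satisfies $\partial_tw=i\omega(D)w-\partial_x(qw)$. For $0<\nu<1$, consider the linear problem
\[
\partial_tw_\nu=i\omega(D)w_\nu+\nu\partial_x^2w_\nu-\partial_x(qw_\nu),\qquad w_\nu(0)=w(0).
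\]
By \eqref{conj} and Lemma \ref{Lsymbol}, the semigroup generated by $i\omega(D)+\nu\partial_x^2$ acts on $L^2\cap e^{-\lambda x}L^2$. It gains one derivative there at the cost $C_{\nu,\lambda}t^{-1/2}$. Duhamel's formula therefore gives a solution with values in this space.

The function $W_\nu=e^{\lambda x}w_\nu$ solves
\[
\partial_tW_\nu=i\omega(D+i\lambda)W_\nu+\nu(\partial_x-\lambda)^2W_\nu-(\partial_x-\lambda)(qW_\nu).
\]
Lemma \ref{Lsymbol} and an integration by parts give
\[
\frac12\frac d{dt}\|W_\nu\|^2\le\Big((\lambda^2\cot\lambda)_-+\nu\lambda^2+\frac12\|q'\|_{L^\infty}+\lambda\|q\|_{L^\infty}\Big)\|W_\nu\|^2 .
\]
The unweighted energy estimate gives
\[
\frac d{dt}\|w_\nu-w\|^2\lesssim\|w_\nu-w\|^2+\nu\|w'\|^2,
\]
so $w_\nu(t)\to w(t)$ in $L^2$ as $\nu\to0$. Gronwall's inequality and Fatou's lemma finish the proof. \qed

\section{Proof of Theorems \ref{Ttwo} and \ref{Ttail}}\label{Smain}

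\subsection{Exponential solutions of the Lax pair}

Let $u\in C([0,T];H^3)$ solve \eqref{eq}, so that $u\in C^1([0,T];H^1)$. Define
\[
\mathcal P^+=i\partial_t+\partial_x^2+2A_0u,\qquad \mathcal P^-=i\partial_t+\partial_x^2+2A_2u,
\]
where the last terms act by multiplication. By \eqref{Aid},
\begin{equation}\label{lax}
\mathcal P^-(D-u)-(D-u)\mathcal P^+=-i\big(\partial_tu+2uu'-\partial_x(D\coth D)u\big)=0 .
\end{equation}

\begin{lemma}\label{Lphi}
There are $R,C>0$ such that, for every $\zeta$ in
\[
\Gamma=\{|\zeta|>R,\ |\arg\zeta|<3\pi/4\},
\]
there is a function
\[
\phi_u(z,t;\zeta)=\exp\big(i\zeta z-i\zeta^2t+\Theta(z,t;\zeta)\big),\qquad z\in\overline\Sigma,\quad 0\le t\le T,
\]
holomorphic in $z\in\Sigma$ and in $\zeta$, with the following properties.
\begin{itemize}
\item[(i)] On the lines $\im z=\eta$, $\Theta$ belongs to $C([0,T];H^3_{loc})\cap C^1([0,T];H^1_{loc})$, continuously in $\eta\in[0,2]$. Moreover,
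\[
|\Theta|\le C+C|\zeta|^{-1}|\re z|^{1/2},\qquad |\Theta'|\le C|\zeta|^{-1}.
\]
\item[(ii)] With $\mu=-\zeta e^{2\zeta}$, the function $\phi=\phi_u$ satisfies
\begin{gather}
(D-u)\phi^++\mu\phi^-=0,\label{spec}\\
i\partial_t\phi+\phi''+2(\A u)\phi=0.\label{time}
\end{gather}
\item[(iii)] If $F\in\mathcal H$ and $F\phi(\cdot,t)$ solves \eqref{spec} at some time $t$, then $F$ is constant.
\end{itemize}
\end{lemma}

\begin{proof}
We first solve the B\"acklund equation
\begin{equation}\label{back}
A_0y+\zeta(1-e^{-y})=u,\quad\text{that is,}\quad y=(A_0+\zeta)^{-1}\big(u+\zeta(e^{-y}-1+y)\big).
\end{equation}
Since $a_0>0$, the operator $(A_0+\zeta)^{-1}$ has norm $O(|\zeta|^{-1})$ on every $H^s$. For $R$ large, the contraction principle in the algebras $H^1$ and $H^3$ gives a solution $y$ with $\|y\|_{H^3}\lesssim|\zeta|^{-1}$. It depends holomorphically on $\zeta$ and on $u$, in both topologies. In particular, $y\in C([0,T];H^3)\cap C^1([0,T];H^1)$.

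Let $\beta_\eta(\xi)=(1-e^{-\eta\xi})/(1-e^{-2\xi})$, which takes values in $[0,1]$. Define
\[
\Theta_0(x+i\eta,t)=i\int_0^xA_0y\,dx_1-\beta_\eta(D)y(x),\qquad \phi_0=e^{i\zeta z+\Theta_0}.
\]
Then $\Theta_0$ is holomorphic in $\Sigma$, with $\Theta_0'=i\A y$ and $\Theta_0^+-\Theta_0^-=y$. It satisfies (i). Furthermore,
\[
D\phi_0^+=(\zeta+A_0y)\phi_0^+,\qquad \mu\phi_0^-=-\zeta e^{-y}\phi_0^+ .
\]
By \eqref{back}, $\phi_0$ solves \eqref{spec}.

If $F\phi_0$ also solves \eqref{spec}, these identities give
\[
DF^++\zeta e^{-y}(F^+-F^-)=0 .
\]
The function $p=\zeta(e^{-y}-1)$ is bounded uniformly in $\zeta$ and $t$. After increasing $R$, Lemma \ref{Lliou} proves (iii) for $\phi_0$.

Now let
\[
F=\frac{(i\partial_t+\partial_z^2+2\A u)\phi_0}{\phi_0}=i\partial_t\Theta_0+\Theta_0''+(i\zeta+\Theta_0')^2+2\A u .
\]
For each $t$, this function belongs to $\mathcal H$. Applying $\mathcal P^-$ to \eqref{spec} and using \eqref{lax}, we see that $F\phi_0$ solves \eqref{spec}. Hence $F$ depends only on $t$ and $\zeta$.

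We evaluate $F$ at $z=0$, where $\partial_t\Theta_0=0$. This shows that $F+\zeta^2$ is continuous in $t$, holomorphic in $\zeta$, and uniformly bounded. The function
\[
\Theta=\Theta_0+i\int_0^t(F+\zeta^2)\,ds
\]
then has all the required properties.
\end{proof}

\subsection{A conserved transform}

Let $u,v,w$ be as in Theorem \ref{Ttail}. We take the same $\Gamma$ for $u$ and $v$. For $\e\in\Lambda$, put
\begin{equation}\label{param}
\lambda=\pi-\e,\qquad \zeta=\frac{\lambda e^{-i\e}}{2\sin\e},\qquad \zeta_*=\frac{\lambda e^{i\e}}{2\sin\e}.
\end{equation}
We fix $\e_0<\min\{\lambda_0-\pi,1\}/2$ so small that $\zeta,\zeta_*\in\Gamma$. Then $|\zeta|\sim|\zeta_*|\sim|\e|^{-1}$, and
\[
\zeta-\zeta_*=-i\lambda,\qquad \zeta+\zeta_*=\lambda\cot\e,\qquad -\zeta e^{2\zeta}=-\zeta_*e^{2\zeta_*}=:\mu .
\]
Define
\[
\phi(z,t)=\phi_u(z,t;\zeta),\qquad \psi(z,t)=\overline{\phi_v(\bar z+2i,t;\bar\zeta_*)} .
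\]
Conjugating \eqref{spec} and \eqref{time}, and using \eqref{Aid}, we obtain
\begin{equation}\label{system}
\begin{aligned}
\mu\phi^-&=(u-D)\phi^+, &\qquad \partial_t\phi&=i\phi''+2i(\A u)\phi,\\
\mu\psi^+&=(v+D)\psi^-, & \partial_t\psi&=-i\psi''-2i(\A v)\psi .
\end{aligned}
\end{equation}
By Lemma \ref{Lphi} (i), uniformly for $\e\in\Lambda$,
\begin{equation}\label{size}
\phi^+\psi^-=\exp\big(\lambda x-t\lambda^2\cot\e+O(1+|\e||x|^{1/2})\big).
\end{equation}
Since $w(0)$ and $e^{\lambda_0x}w(0)$ are in $L^2$, the function
\[
B(\e)=\int_\R(w\,\phi^+\psi^-)(x,0)\,dx
\]
is bounded and holomorphic in $\Lambda$. When the potentials in the Lax pair are set to zero, it is the Fourier transform of $w(0)$ at $i\lambda$.

\begin{lemma}\label{Lcons}
For real $\e\in(0,\e_0)$ and every $t\in[0,T]$,
\[
B(\e)=\int_\R(w\,\phi^+\psi^-)(x,t)\,dx .
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\e$. Fix $\lambda_1\in(\lambda,\pi)$. By Theorem \ref{Tpers}, $e^{\lambda_1x}w(t)$ is bounded in $L^2$, so the integral converges. Define
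\[
J(x,t)=-i\phi^+\psi^-+\mu\int_x^{x+2i}\phi\psi\,dz .
\]
By \eqref{system},
\[
\partial_xJ=(D\phi^++\mu\phi^-)\psi^-+\phi^+(D\psi^--\mu\psi^+)=w\,\phi^+\psi^- .
\]
Since $J\to0$ as $x\to-\infty$, the integral in the statement equals $J(+\infty,t)$.

We now differentiate in time. Write $f=\phi^+$ and $g=\psi^-$. From \eqref{system},
\begin{align*}
-i\partial_t(fg)&=f''g-fg''+2(A_0u-A_2v)fg,\\
\partial_t(\phi\psi)&=i(\phi'\psi-\phi\psi')'+2i(\A w)\phi\psi,\\
\mu\big[\phi'\psi-\phi\psi'\big]_x^{x+2i}&=i(f''g-fg'')+(u'+v')fg+w(f'g-fg').
\end{align*}
By \eqref{Aid}, we also have $2A_0u-2A_2v+i(u'+v')=(A_0+A_2)w$. Therefore
\begin{equation}\label{Jt}
\partial_tJ=\big((A_0+A_2)w\big)fg+iw(f'g-fg')+2i\mu\int_x^{x+2i}(\A w)\phi\psi\,dz .
\end{equation}
Every term on the right contains a factor $w$ or $A_\eta w$.

By \eqref{conj}, $e^{\lambda_1x}A_\eta w$ is bounded in $H^{-1}$, uniformly in $\eta$ and $t$. The products of $\phi$ and $\psi$ in \eqref{Jt}, and their first derivatives, are $O(e^{\lambda x+C|x|^{1/2}})$. Take $\chi\in C_c^\infty(\R)$ with $\int\chi=1$. Then
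\[
\Big|\int\chi(x-X)\,\partial_tJ\,dx\Big|\lesssim e^{-(\lambda_1-\lambda)X+C\sqrt X},\qquad X\ge1,
\]
uniformly in $t$. Integrating in time and letting $X\to\infty$, we get $J(+\infty,t)=J(+\infty,0)$.
\end{proof}

The last ingredient is that $B$ determines $w(0)$.

\begin{prop}\label{Pinj}
If $B(\e)=0$ for all small real $\e>0$, then $w(0)=0$.
\end{prop}

We postpone its proof to Section \ref{Sinj}.

\subsection{Proof of Theorem \ref{Ttail}}

Since $(\pi-\lambda)(\lambda^2\cot\lambda)_-\to\pi^2$ as $\lambda\uparrow\pi$, Theorem \ref{Tpers} shows that the upper limit in \eqref{law} is at most $\pi^2t$.

Suppose that the lower limit is smaller. Then there are $c\in(0,\pi^2t)$ and $\e_n\downarrow0$ such that
\[
\|e^{(\pi-\e_n)x}w(t)\|\le e^{(\pi^2t-c)/\e_n}.
\]
Let $0<\kappa<1$ and $(1+\kappa)\e_n\le\e\le(1+2\kappa)\e_n$. Note that $\lambda^2\cot\e=\pi^2/\e+O(1)$. Lemma \ref{Lcons}, \eqref{size} and the Cauchy-Schwarz inequality give
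\begin{align*}
|B(\e)|&\lesssim e^{-\pi^2t/\e}\Big(\|w(t)\|+\|e^{(\pi-\e_n)x}w(t)\|\,\big\|e^{-\kappa\e_nx+C\e_n\sqrt x}\big\|_{L^2(0,\infty)}\Big)\\
&\lesssim_\kappa\e_n^{-1/2}\exp\Big(\frac1{\e_n}\Big(\pi^2t-c-\frac{\pi^2t}{1+2\kappa}\Big)\Big).
\end{align*}
If $\kappa$ is small and $n$ is large, this is at most $e^{-c/(2\e_n)}$. Lemma \ref{Lsector} gives $B\equiv0$, and Proposition \ref{Pinj} gives $w(0)=0$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{Ttwo}}

The norm $\|e^{\lambda x}(u-v)(t_2)\|$ stays bounded as $\lambda\uparrow\pi$. Theorem \ref{Ttail}, applied with initial time $t_1$, then forces $u(t_1)=v(t_1)$. The $L^2$ energy estimate for $u-v$, forward and backward in time, gives $u\equiv v$. \qed

\section{Proof of Proposition \ref{Pinj}}\label{Sinj}

In this section all functions are evaluated at $t=0$. We set
\[
\rho(z)=e^{\pi z},\qquad W=\rho w\in L^2(\R).
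\]
We shall construct from $W$ an operator $Y$. The vanishing of $B$ will imply that $Y$ commutes with $\rho$, and this will force $W=0$.

\subsection{Three inverses of the Lax operator}

Let $S=e^{-2D}$ and $\mathcal D=\{f\in H^1:e^{-2\xi}\widehat f\in L^2\}$. Every $f\in\mathcal D$ extends holomorphically to $\Sigma$, the map $\eta\mapsto f(\cdot+i\eta)$ is continuous from $[0,2]$ to $L^2$, and $Sf=f^-$. The operators
\[
L_u=D+S-u,\qquad \widetilde L_u=D-S-u
\]
are self-adjoint on $\mathcal D$, and $L_u$ is bounded from below. Write
\[
R_u(E)=(L_u-E)^{-1},\qquad \widetilde R_u(E)=(\widetilde L_u-E)^{-1}.
\]
We use the same notation for $v$, and we fix $E_0$ below the spectra of $L_u$ and $L_v$.

Now let $\e>0$ be small and real. In \eqref{param} we then have $\bar\zeta_*=\zeta$, $\im\zeta=-\lambda/2$, and
\[
\mu=\frac{\lambda e^{\lambda\cot\e}}{2\sin\e}>0 .
\]
Put $E=-\frac12\log\mu$, which tends to $-\infty$ as $\e\to0$. Define $f_u=e^{iEz}\phi_u(z,0;\zeta)$, and similarly $f_v$. By \eqref{spec}, $f=f_u$ solves
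\begin{equation}\label{hom}
(D-u-E)f^++f^-=0 .
\end{equation}
Moreover, $|f_u|=e^{\lambda x/2+O(1+|x|^{1/2})}$ on $\overline\Sigma$, and
\begin{equation}\label{Bzero}
\int w\,f_u\,\overline{f_v}\,dx=B(\e)=0 .
\end{equation}

Observe that $\rho(z+2i)=\rho(z)$ and $\rho^{1/2}(z+2i)=-\rho^{1/2}(z)$. Hence, for $g\in\mathcal G$, each of the functions
\[
h_0=R_u(E)g,\qquad h_{1/2}=\rho^{1/2}\widetilde R_u(E+i\pi/2)\rho^{-1/2}g,\qquad h_1=\rho R_u(E+i\pi)\rho^{-1}g
\]
solves $(D-u-E)h^++h^-=g$. Their differences solve \eqref{hom}. The quotients $h_j/f_u$ belong to $\mathcal H$, because $\pi/4<\lambda/2<\pi/2$. By Lemma \ref{Lphi} (iii), the differences are constant multiples of $f_u$.

The function $\rho^{-1/2}(h_1-h_{1/2})$ is in $L^2(-\infty,0)$. The function $\rho^{-1/2}f_u$ is not, since $\lambda<\pi$. We conclude that
\begin{equation}\label{rankone}
h_1=h_{1/2}\qquad\text{and}\qquad h_0-h_1\in\C f_u .
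\end{equation}
The same holds for $v$.

Apply \eqref{rankone} to $u$ with $g=g_1$, and to $v$ with $g=g_2$, where $g_1,g_2\in\mathcal G$. Insert the two differences in \eqref{Bzero} and expand. We use the expression $h_1$ in the two mixed terms and $h_{1/2}$ in the last term. Since $R_vwR_u=R_u-R_v$, we find
\begin{equation}\label{four}
I_1(E)-I_2(E)-I_3(E)+I_4(E)=0,
\end{equation}
where
\begin{align*}
I_1&=\big\langle(R_u(E)-R_v(E))g_1,g_2\big\rangle,\\
I_2&=\big\langle R_v(E)\,W\,R_u(E+i\pi)\rho^{-1}g_1,g_2\big\rangle,\\
I_3&=\big\langle R_v(E-i\pi)\,W\,R_u(E)g_1,\rho^{-1}g_2\big\rangle,\\
I_4&=\big\langle\widetilde R_v(E-i\pi/2)\,W\,\widetilde R_u(E+i\pi/2)\rho^{-1/2}g_1,\rho^{-1/2}g_2\big\rangle .
\end{align*}
These expressions are well defined, because $W\in L^2$ and $\mathcal D\subset L^\infty$.

So far \eqref{four} holds for $E$ on a half-line of the negative axis. All four terms are holomorphic in the connected set $\{|\im E|<\pi/2\}\setminus[E_0,\infty)$, so \eqref{four} holds throughout this set. The term $I_4$ is holomorphic in the whole strip $|\im E|<\pi/2$.

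\subsection{A commutation relation}

Conjugation by a translation of length $r$ changes $L_u$ by an operator of norm at most $|r|\|u'\|_{L^\infty}$. Duhamel's formula and difference quotients therefore give
\[
\|e^{-isL_u}f\|_{H^1}\lesssim(1+|s|)\|f\|_{H^1}.
\]
Consequently,
\begin{equation}\label{Y}
Y=-i\int_0^\infty e^{-\pi s}\,e^{isL_v}\,W\,e^{-isL_u}\,ds
\end{equation}
is a bounded operator from $H^1$ to $L^2$.

Let $\gamma$ be the positively oriented boundary of $\{\re E>E_0-1,\ |\im E|<1\}$, and let $\tau>0$. We multiply \eqref{four} by $e^{-\tau E}/(2\pi i)$ and integrate over $\gamma$. All terms of \eqref{four} are $O(1+|E|)$ on $\gamma$. The same bound holds for $I_4$ inside $\gamma$, so $I_4$ contributes zero.

For the other terms we use, for $|\im E|\le1$ and $s\in\R$,
\begin{gather*}
R_v(E-i\pi)=-i\int_0^\infty e^{-\pi s-isE}e^{isL_v}ds,\qquad
R_u(E+i\pi)=i\int_0^\infty e^{-\pi s+isE}e^{-isL_u}ds,\\
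\frac1{2\pi i}\int_\gamma e^{-(\tau+is)E}R_u(E)\,dE=-e^{-(\tau+is)L_u},
\end{gather*}
and the last formula for $v$ as well. The resulting double integrals converge absolutely, since $|\im E|\le1<\pi$. We obtain
\[
\big\langle(e^{-\tau L_v}-e^{-\tau L_u})g_1,g_2\big\rangle-\big\langle e^{-\tau L_v}Y\rho^{-1}g_1,g_2\big\rangle+\big\langle Ye^{-\tau L_u}g_1,\rho^{-1}g_2\big\rangle=0 .
\]
As $\tau\to0$, $e^{-\tau L_u}g_1\to g_1$ in $\mathcal D\subset H^1$. Since $g_2\in\mathcal G$ is arbitrary, it follows that
\begin{equation}\label{comm}
Y(\rho^{-1}f)=\rho^{-1}Yf\qquad\text{for all }f\in\mathcal G .
\end{equation}

\subsection{Conclusion}

Every $f\in C_c^\infty(\R)$ can be written as $\int c(b)e^{-x^2+ibx}db$, with $c$ in the Schwartz class. The integral converges in $H^1$, also after multiplication by $\rho^{-1}$. Thus \eqref{comm} holds on $C_c^\infty(\R)$. By iteration, $Y(\rho^nf)=\rho^nYf$ for all $n\in\mathbb Z$.

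Suppose that $f$ is supported in $[x_1,x_2]$. Then
\[
\|\rho^nYf\|\lesssim(1+|n|)\max\{e^{\pi nx_1},e^{\pi nx_2}\}.
\]
Letting $n\to\pm\infty$, we see that $Yf$ is also supported in $[x_1,x_2]$. Polynomials in $\rho$ are dense in $C^1[x_1,x_2]$, so $Y(\chi f)=\chi Yf$ for every smooth $\chi$. Hence $Y$ is multiplication by a function $m$. Since $Y$ is bounded from $H^1$ to $L^2$, we have $\sup_j\|m\|_{L^2(j,j+1)}<\infty$.

Next, take $f,g\in\mathcal G$. We differentiate $\langle We^{-isL_u}f,e^{-isL_v}g\rangle$ in $s$ and integrate against $e^{-\pi s}$. By \eqref{Y}, this gives
\[
\langle Yf,L_vg\rangle-\langle YL_uf,g\rangle+i\pi\langle Yf,g\rangle=\langle Wf,g\rangle .
\]
With $Y=m$, the identity reads
\begin{equation}\label{sylv}
\int m\big(f\,\overline{Sg}-\bar g\,Sf\big)dx-\int m\,D(f\bar g)\,dx+\int\big((w+i\pi)m-W\big)f\bar g\,dx=0 .
\end{equation}
Replace $(f,g)$ by $(e^{ikx}f,e^{ikx}g)$, with $k\in\R$. The first integral is multiplied by $e^{-2k}$, and the other two do not change. So the first integral vanishes.

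Choose $f=e^{-x^2+(4x_0-4i)x}$ and $g=e^{-x^2}$, with $x_0\in\R$. The vanishing of the first integral becomes
\[
\int m(x)\big(e^{-2(x-x_0)^2}-e^{-2(x-x_0+2i)^2}\big)dx=0\qquad\text{for all }x_0\in\R .
\]
The Fourier transform of this Schwartz kernel has a simple zero at the origin and no other real zero. Since $m$ is tempered, $m$ is constant.

Now \eqref{sylv} gives $(w+i\pi)m=W$. Both $w$ and $W=\rho w$ tend to zero as $x\to-\infty$, so $m=0$. Therefore $W=0$, and $w(0)=0$. \qed

\section{Proof of Theorem \ref{Tsharp}}\label{Ssharp}

We solve \eqref{eq} backward from time $T$. The function $f(s)=u(T-s)$ should satisfy
\begin{equation}\label{backward}
f=e^{-is\omega(D)}f_0+\mathcal N(f,f),\qquad
\mathcal N(f,g)=\int_0^se^{-i(s-\sigma)\omega(D)}\partial_x(fg)(\sigma)\,d\sigma .
\end{equation}
By Lemma \ref{Lsymbol}, there is $K>1$ such that
\[
|e^{-is\omega(\xi+i\lambda)}|\le e^{(K-1)s\langle\xi\rangle},\qquad s\ge0,\quad 0\le\lambda<\pi .
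\]
Consider real functions $f$ such that $e^{\lambda x}f\in C([0,T];L^2)$ for all $0\le\lambda<\pi$. For such $f$, define
\[
N_\lambda f(\xi)=\sup_{0\le s\le T}e^{(1+K(T-s))\langle\xi\rangle}|\widehat f(\xi+i\lambda,s)|,\qquad
\|f\|_Z=\sup_{0\le\lambda<\pi}\|\langle\xi\rangle N_\lambda f\|_{L^2_\xi}.
\]
The functions with $\|f\|_Z<\infty$ form a Banach space $Z$, which is contained in $C([0,T];H^3)$.

We have $\widehat{fg}(\cdot+i\lambda)=(2\pi)^{-1}\widehat f(\cdot+i\lambda)*\widehat g$, and $\langle\cdot\rangle$ is subadditive. Hence
\[
N_\lambda\mathcal N(f,g)(\xi)\lesssim|\xi+i\lambda|\int_0^\infty e^{-\sigma\langle\xi\rangle}d\sigma\;(N_\lambda f*N_0g)(\xi)\lesssim(N_\lambda f*N_0g)(\xi).
\]
Young's inequality then gives $\|\mathcal N(f,g)\|_Z\lesssim\|f\|_Z\|g\|_Z$.

Take $f_0=\alpha e^{-x^2}$ with $\alpha>0$. Then $\|e^{-is\omega(D)}f_0\|_Z\lesssim_T\alpha$. For $\alpha$ small, the contraction principle gives a solution $f\in Z$ of \eqref{backward}. The norms $\|e^{\lambda x}f(s)\|$ are bounded uniformly for $0\le\lambda<\pi$ and $0\le s\le T$. By Fatou's lemma, the same bound holds for $\lambda=\pi$. The function $u(t)=f(T-t)$ is the required solution. \qed

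\begin{thebibliography}{99}

\bibitem{ABFS} L. Abdelouhab, J. L. Bona, M. Felland and J.-C. Saut, Nonlocal models for nonlinear, dispersive waves, \emph{Phys. D} 40 (1989), 360--392.

\bibitem{Benn} C. Bennewitz, A proof of the local Borg-Marchenko theorem, \emph{Comm. Math. Phys.} 218 (2001), 131--132.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{Cunha} A. Cunha, On decay of the solutions for the dispersion generalized-Benjamin-Ono and Benjamin-Ono equations, arXiv:2204.02517.

\bibitem{EKPV} L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, On uniqueness properties of solutions of the $k$-generalized KdV equations, \emph{J. Funct. Anal.} 244 (2007), 504--535.

\bibitem{FLMPRR} G. Fonseca, F. Linares, A. J. Mendez, G. Ponce, O. Ria\~no and G. Rodr\'iguez-Blanco, From decay to regularity: the dispersion generalized Benjamin-Ono equation, arXiv:2611.20341.

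\bibitem{FLP1} G. Fonseca, F. Linares and G. Ponce, The IVP for the Benjamin-Ono equation in weighted Sobolev spaces II, \emph{J. Funct. Anal.} 262 (2012), 2031--2049.

\bibitem{FLP2} G. Fonseca, F. Linares and G. Ponce, The IVP for the dispersion generalized Benjamin-Ono equation in weighted Sobolev spaces, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 30 (2013), 763--790.

\bibitem{FP} G. Fonseca and G. Ponce, The IVP for the Benjamin-Ono equation in weighted Sobolev spaces, \emph{J. Funct. Anal.} 260 (2011), 436--459.

\bibitem{FRR} G. Fonseca, O. Ria\~no and G. Rodr\'iguez-Blanco, Decay and regularity properties for the dispersion generalized Benjamin-Ono equation, arXiv:2608.10767.

\bibitem{Gerard} P. G\'erard, An explicit formula for the Benjamin-Ono equation, \emph{Tunis. J. Math.} 5 (2023), 593--603.

\bibitem{HKV} B. Harrop-Griffiths, R. Killip and M. Vi\c{s}an, A priori bounds and equicontinuity of orbits for the intermediate long wave equation, preprint, 2025.

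\bibitem{IS} M. Ifrim and J.-C. Saut, The lifespan of small data solutions for Intermediate Long Wave equation (ILW), \emph{Comm. Partial Differential Equations} (2025).

\bibitem{Iorio} R. J. Iorio, Unique continuation principles for the Benjamin-Ono equation, \emph{Differential Integral Equations} 16 (2003), 1281--1291.

\bibitem{Joseph} R. I. Joseph, Solitary waves in a finite depth fluid, \emph{J. Phys. A} 10 (1977), L225--L227.

\bibitem{Kato} T. Kato, On the Cauchy problem for the (generalized) Korteweg-de Vries equation, \emph{Adv. Math. Suppl. Stud.} 8 (1983), 93--128.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, Uniqueness properties of solutions to the Benjamin-Ono equation and related models, \emph{J. Funct. Anal.} 278 (2020), 108396.

\bibitem{KAS} Y. Kodama, M. J. Ablowitz and J. Satsuma, Direct and inverse scattering problems of the nonlinear intermediate long wave equation, \emph{J. Math. Phys.} 23 (1982), 564--576.

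\bibitem{KKD} T. Kubota, D. R. S. Ko and L. D. Dobbs, Weakly nonlinear, long internal gravity waves in stratified fluids of finite depth, \emph{J. Hydronautics} 12 (1978), 157--165.

\bibitem{LP} F. Linares and G. Ponce, On unique continuation for non-local dispersive models, \emph{Vietnam J. Math.} 51 (2023).

\bibitem{Riano} O. Ria\~no, On persistence properties in weighted spaces for solutions of the fractional Korteweg-de Vries equation, \emph{Nonlinearity} 34 (2021).

\bibitem{SAK} J. Satsuma, M. J. Ablowitz and Y. Kodama, On an internal wave equation describing a stratified fluid with finite depth, \emph{Phys. Lett. A} 73 (1979), 283--286.

\bibitem{Saut} J.-C. Saut, Benjamin-Ono and intermediate long wave equations: modeling, IST and PDE, \emph{Fields Inst. Commun.} 83 (2019), 95--160.

\bibitem{Zhang} B.-Y. Zhang, Unique continuation for the Korteweg-de Vries equation, \emph{SIAM J. Math. Anal.} 23 (1992), 55--71.

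\end{thebibliography}

\end{document}
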